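# A short proof of monotonicity for bounded depth treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler and Fluck proved that $k$ cops can capture a robber with at most $q$ placements if and only if they can do so monotonically, if and only if the graph has a tree decomposition of width at most $k-1$ and depth at most $q$. We give a short proof of this theorem. It assigns ranks to the vertices, one level at a time. Whenever an unfinished part of the graph has too many neighbours, one application of Menger's theorem repairs it without harming the finished levels. The proof needs no strategy trees, pre-tree decompositions or submodular partition functions.

## 1 Introduction

In a graph searching game, a team of searchers pursues a fugitive through a graph [13]. Such a game is *monotone* if the searchers, whenever they can win, can win without letting the fugitive regain ground. Monotonicity is what ties these games to graph decompositions. Classical instances are due to LaPaugh [8], to Bienstock and Seymour [4], and, for the cops and robber game of treewidth, to Seymour and Thomas [15].

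Fluck, Seppelt and Spitzer [7] limited both the number of cops and the number of times a cop may be placed. They showed that monotone strategies in this game correspond to tree decompositions of bounded width and depth, and asked whether the game is monotone. Adler and Fluck [1] proved that it is. The journal version [2] follows the same route, and we know of no other proof.

**Homomorphism counts.** The question arose from Roberson's conjecture [14] that graph classes closed under minors and disjoint unions are homomorphism distinguishing closed. The method of Neuen [12] establishes this property for certain classes defined by non-monotone games. By [7], monotonicity was the missing step for bounded depth treewidth.

**Our contribution.** We give a new, elementary proof of the theorem of Adler and Fluck (cf. Theorem 14).

*For all integers $k,q\ge 1$ and every graph $G$, these statements are equivalent.*

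- *$G$ has a tree decomposition of width at most $k-1$ and depth at most $q$.*
- *$k$ cops win on $G$ with at most $q$ placements by a monotone strategy.*
- *$k$ cops win on $G$ with at most $q$ placements.*

The only outside tools are Menger's theorem and the subtree property of tree decompositions.

**Proof techniques.** The proof in [1] encodes a strategy as a tree labelled with edge partitions and rewrites these partitions in breadth-first order. It bounds the width by submodularity. It bounds the depth by a separate analysis of the vertices that enter and leave the bags.

We never modify the given strategy. We use it only to learn which sets are *trapped*, that is, contained in a region where the cops can win with a given number of placements. We then build a vertex ranking from the top, keeping every unfinished piece trapped. If such a piece has too many neighbours, we enlarge it to a trapped set with as few neighbours as possible. Menger's theorem links the new neighbours to the old ones by disjoint paths, and each new neighbour takes the highest rank on its path. This amounts to contracting the paths, so a single observation (Lemma 12) controls both width and depth.

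**Further related research.** Several ingredients are borrowed.

- Rerouting a decomposition along Menger paths to a minimum separator is familiar from proofs of treewidth duality [15, 3, 9]. The closest to ours is Mazoit's [9, Lemma 1], where unfinished parts are also allowed to shrink to subsets. These proofs do not track depth.
- Working downwards from the root and exchanging vertices across a minimum boundary are ideas from [1], which builds on Mazoit and Nisse [10].
- Vertex rankings are a standard description of treedepth [5, 11]. Taking the highest rank in a branch set is the usual way to pass a ranking to a minor.
- The two routine translations, Lemmas 4 and 6, are versions of results in [7].

What is new is the combination of rankings with trapped sets, which lets the rerouting preserve the depth without further work.

**Structure of the paper.** Section 2 collects notation. Sections 3 and 4 introduce rankings and the game. The main argument is in Section 5, and Section 6 recalls the consequence for homomorphism counts.

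## 2 Preliminaries

Throughout, $k,q\ge1$ are integers and $G=(V,E)$ is a finite graph, possibly with loops. A set $U\subseteq V$ is *connected* if it is non-empty and $G[U]$ is connected. The *components* of $U$ are its maximal connected subsets. We write $N(U)$ for the set of vertices outside $U$ with a neighbour in $U$. We call $U$ *wide* if $|N(U)|\ge k$. In a rooted tree, $s\preceq t$ means that $s$ lies on the path from the root to $t$.

**Definition 1.** A *tree decomposition* of $G$ is a rooted tree $T$ with a *bag* $\beta(t)\subseteq V$ at each node $t$, such that

- **(T1)** every vertex and every edge of $G$ is contained in a bag, and
- **(T2)** for every vertex, the nodes whose bags contain it form a subtree.

Its *width* is $\max_t|\beta(t)|-1$ and its *depth* is $\max_t\bigl|\bigcup_{s\preceq t}\beta(s)\bigr|$. The class $\mathcal T^k_q$ consists of the graphs with a tree decomposition of width at most $k-1$ and depth at most $q$.

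By (T1) and (T2), the nodes whose bags meet a connected set form a subtree.

**Theorem 2** (Menger, see [6, Theorem 3.3.1]). *Let $H$ be a graph, $A,B\subseteq V(H)$ and $m\ge0$. Either $H$ contains $m$ vertex-disjoint paths from $A$ to $B$, or some set of fewer than $m$ vertices meets every path from $A$ to $B$.*

Paths with a single vertex are allowed.

## 3 Rankings and tree decompositions

**Definition 3.** Let $\rho\colon V\to\{0,\dots,q\}$, and call $\rho(v)$ the *rank* of $v$. A *$j$-piece* of $\rho$ is a component of $\{v\in V\mid\rho(v)\le j\}$. The map $\rho$ is *valid at level $j$* if every $j$-piece

- **(R1)** is not wide, and
- **(R2)** contains at most one vertex of rank $j$.

A *$(k,q)$-ranking* is a map $V\to\{1,\dots,q\}$ that is valid at levels $1,\dots,q$.

Note that every neighbour of a $j$-piece has rank greater than $j$.

**Lemma 4.** *If $G$ has a $(k,q)$-ranking, then $G\in\mathcal T^k_q$.*

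*Proof.* Take a root with empty bag. For every $j\in\{1,\dots,q\}$ and every $j$-piece $K$, take a node $(j,K)$ with bag
$$\beta(j,K)=N(K)\cup\{v\in K\mid \rho(v)=j\}.$$
Its parent is the root if $j=q$, and otherwise the node $(j+1,K^+)$ with $K\subseteq K^+$. By (R1) and (R2), every bag has at most $k$ vertices.

For $v\in V$, let $t_v$ be the node $(\rho(v),K)$ with $v\in K$. Its bag contains $v$ and all neighbours of $v$ of rank at least $\rho(v)$. This gives (T1).

Suppose that $v\in\beta(j,K)$ and $(j,K)\ne t_v$. Then $v\in N(K)$, so $j<\rho(v)\le q$. Hence $v$ either lies in $K^+$ and has rank $j+1$, or lies in $N(K^+)$. In both cases $v$ is in the bag of the parent. So from any node whose bag contains $v$, we can walk up to $t_v$ through such nodes. This gives (T2).

It also shows, by (R2), that each bag has at most one vertex missing from its parent's bag. Thus the depth is at most $q$. ∎

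## 4 The game

**Definition 5.** A *position* of the game $\mathrm{CR}^k_q(G)$ is a pair $(X,C)$. Here $X$ is a set of at most $k$ vertices, occupied by cops, and $C$ is a component of $V\setminus X$, the robber's *territory*. Initially $X=\emptyset$ and the robber chooses $C$. The cop player has two kinds of moves.

- *Lifting.* Replace $X$ by a subset $X'$. The new territory is the component of $V\setminus X'$ that contains $C$.
- *Placing.* Replace $X$ by a set $X\cup\{v\}$ of size at most $k$. The robber chooses a component of $C\setminus\{v\}$ as his new territory. If there is none, he is *captured*.

The cop player wins if the robber is captured after at most $q$ placements, or if $V=\emptyset$. A strategy is *monotone* if the territory never gains a vertex in any play that follows it.

In [1] the robber sits on an edge and is captured once both its ends are occupied. Until then his edge meets exactly one component $C$ of $V\setminus X$, and he can run to any edge that meets $C$. This yields the positions and moves above. The only difference is that he cannot start at an isolated vertex without a loop, and such a start loses to one placement anyway.

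Monotonicity in [1] means that the set of edges meeting the territory never grows. This follows from our condition, so Theorem 14 holds for either notion.

**Lemma 6.** *If $G\in\mathcal T^k_q$, then the cop player has a monotone winning strategy in $\mathrm{CR}^k_q(G)$.*

*Proof.* Fix a tree decomposition witnessing $G\in\mathcal T^k_q$. In round $b=1,2,\dots$, let $C_b$ be the territory and let $t_b$ be the top node of the subtree of nodes whose bags meet $C_b$. The cop player lifts all cops outside $N(C_b)$, which leaves the territory unchanged, and then places a cop on a vertex $v_b\in C_b\cap\beta(t_b)$. Thus $C_1\supseteq C_2\supseteq\cdots$, and so $t_1\preceq t_2\preceq\cdots$.

Every vertex of $N(C_b)$ is some $v_a$ with $a<b$. It lies in $\beta(t_a)$, and it shares a bag with a vertex of $C_b$ at some node $t\succeq t_b$. By (T2) it lies in $\beta(t_b)$. Hence $N(C_b)\cup\{v_b\}\subseteq\beta(t_b)$, and $k$ cops suffice.

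The vertices $v_1,\dots,v_b$ are distinct and lie in $\bigcup_{s\preceq t_b}\beta(s)$. So $b\le q$, and the robber is captured within $q$ rounds. ∎

We now extract what we need from an arbitrary strategy.

**Definition 7.** A connected set is *$i$-trapped* if it is contained in the territory of a position from which the cop player can force capture with at most $i$ further placements.

Connected subsets of $i$-trapped sets are $i$-trapped, and no set is $0$-trapped.

**Lemma 8.** *Let $C$ be $i$-trapped. Then*

- **(a)** *$C$ is contained in an $i$-trapped set that is not wide, and*
- **(b)** *there is a vertex $v\in V$ such that every component of $C\setminus\{v\}$ is $(i-1)$-trapped.*

*Proof.* Start in a position witnessing that $C$ is $i$-trapped. Follow the cop player's strategy until a cop is about to be placed on a vertex $v$ of the current territory. This must happen, since no other move can capture the robber. Let $(X,D)$ be the position at that moment.

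The preceding moves did not shrink the territory, so $C\subseteq D$. The set $D$ is $i$-trapped. Since $N(D)\subseteq X$ and $v\notin X$, we have $|N(D)|\le|X|<k$. This proves (a).

The robber may answer with any component of $D\setminus\{v\}$, so each of these is $(i-1)$-trapped. Every component of $C\setminus\{v\}$ lies in one of them, which proves (b). ∎

## 5 Turning a strategy into a ranking

This section establishes the hard implication.

**Theorem 9.** *If the cop player wins $\mathrm{CR}^k_q(G)$, then $G$ has a $(k,q)$-ranking.*

We pass through rankings whose lowest level is unfinished.

**Definition 10.** Let $0\le i\le q$. An *$i$-partial ranking* is a map $\rho\colon V\to\{i,\dots,q\}$ that is valid at levels $i+1,\dots,q$ and whose $i$-pieces are all $i$-trapped. We write $W(\rho)$ for the union of its wide $i$-pieces.

If $W(\rho)$ is empty, Lemma 8(b) will let us finish level $i$. The following construction makes a non-empty $W(\rho)$ smaller.

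**The construction.** Let $\rho$ be an $i$-partial ranking with a wide $i$-piece $C$. Among all $i$-trapped sets containing $C$, choose $D$ with $|N(D)|$ minimum. By Lemma 8(a), $D$ is not wide. Let $H$ be the subgraph of $G$ induced by $(D\cup N(D))\setminus C$. It contains both $N(C)$ and $N(D)$.

**Lemma 11.** *There are disjoint paths $P_v$ in $H$, one for each $v\in N(D)$, such that $P_v$ joins $v$ to a vertex of $N(C)$.*

*Proof.* Otherwise, by Theorem 2, some $S\subseteq V(H)$ with $|S|<|N(D)|$ meets every path in $H$ from $N(C)$ to $N(D)$. Let $D'$ be the component of $V\setminus S$ that contains $C$.

The set $D'$ does not meet $N(D)$. If it did, a shortest path in $G[D']$ from $C$ to $N(D)$, with its first vertex removed, would be a path in $H$ from $N(C)$ to $N(D)$ avoiding $S$. Hence $D'\subseteq D$, and so $D'$ is $i$-trapped. But $N(D')\subseteq S$, which contradicts the choice of $D$. ∎

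For $v\in V$ define
$$
B_v=\begin{cases}C&\text{if } v\in D,\\ V(P_v)&\text{if } v\in N(D),\\ \{v\}&\text{otherwise,}\end{cases}
\qquad\qquad \rho'(v)=\max_{x\in B_v}\rho(x).
$$
These have three properties.

- **(B1)** Each $B_v$ is connected, and so is $B_u\cup B_v$ for every edge $uv$.
- **(B2)** The sets $B_v$ with $v\notin D$ are pairwise disjoint.
- **(B3)** We have $\rho'=i$ on $D$, $\rho'>i$ on $N(D)$, and $\rho'=\rho$ elsewhere.

For (B1), if $u,v\in D$, then the union is $C$. If $u,v\notin D$, then $u\in B_u$ and $v\in B_v$. If $u\in D$ and $v\notin D$, then $B_u=C$ and the path $P_v$ meets $N(C)$. Property (B2) holds because the paths are disjoint and lie in $D\cup N(D)$. Property (B3) holds because all ranks in $C$ equal $i$ and all ranks in $N(C)$ exceed $i$.

**The proof.** We compare each piece of $\rho'$ with a piece of $\rho$.

**Lemma 12.** *Let $j\ge i$ and let $K'$ be a $j$-piece of $\rho'$. Then some $j$-piece $K$ of $\rho$ contains $B_v$ for all $v\in K'$, and $|N(K')|\le|N(K)|$.*

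*Proof.* The set $\bigcup_{v\in K'}B_v$ is connected by (B1), and $\rho\le j$ on it. So it lies in a $j$-piece $K$ of $\rho$.

Let $u\in N(K')$, with a neighbour $v\in K'$. Since $\rho'(u)>j$, we have $u\notin D$ and $B_u\not\subseteq K$. As $B_u\cup B_v$ is connected and $B_v\subseteq K$, the set $B_u$ meets $N(K)$. By (B2), distinct vertices $u$ give distinct vertices of $N(K)$. ∎

**Lemma 13.** *The map $\rho'$ is an $i$-partial ranking, and $W(\rho')\subseteq W(\rho)\setminus C$.*

*Proof.* Let $K'$ be a $j$-piece of $\rho'$, and take $K$ from Lemma 12.

Suppose that $j>i$. Since $K$ is not wide, neither is $K'$. Every $v\in K'$ with $\rho'(v)=j$ lies outside $D$, and its set $B_v\subseteq K$ contains a vertex $x$ with $\rho(x)=j$. There is at most one such $x$ in $K$, so by (B2) there is at most one such $v$. Thus $\rho'$ is valid at level $j$.

Suppose that $j=i$. By (B3), either $K'=D$ or $K'$ is disjoint from $D\cup N(D)$. In the first case, $K'$ is $i$-trapped and not wide. In the second case, $B_v=\{v\}$ for all $v\in K'$, so $K'\subseteq K\setminus C$. Hence $K'$ is $i$-trapped. If it is wide, then so is $K$, and $K'\subseteq W(\rho)\setminus C$. ∎

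*Proof of Theorem 9.* Since the cop player wins, every component of $G$ is $q$-trapped. So the constant map with value $q$ is a $q$-partial ranking.

Let $i\ge1$ and suppose that an $i$-partial ranking exists. Choose one, $\rho$, with $|W(\rho)|$ minimum. By Lemma 13, it has no wide $i$-piece. For each $i$-piece $C$, take a vertex $v_C$ as in Lemma 8(b), and lower the rank of all vertices in $C\setminus\{v_C\}$ to $i-1$.

This changes no $j$-piece with $j\ge i$, and it makes the map valid at level $i$. The $(i-1)$-pieces are the components of the sets $C\setminus\{v_C\}$, and these are $(i-1)$-trapped. So the result is an $(i-1)$-partial ranking.

By induction there is a $0$-partial ranking. No set is $0$-trapped, so no vertex has rank $0$, and this map is a $(k,q)$-ranking. ∎

Putting the three implications together gives the main theorem.

**Theorem 14.** *For all $k,q\ge1$ and every graph $G$, these statements are equivalent.*

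1. *$G\in\mathcal T^k_q$.*
2. *The cop player has a monotone winning strategy in $\mathrm{CR}^k_q(G)$.*
3. *The cop player has a winning strategy in $\mathrm{CR}^k_q(G)$.*
4. *$G$ has a $(k,q)$-ranking.*

*Proof.* Lemma 6 gives (1)⇒(2), and (2)⇒(3) is trivial. Theorem 9 gives (3)⇒(4), and Lemma 4 gives (4)⇒(1). ∎

Two remarks recover the supplementary statements of [1]. Neither is needed above.

**Remark 15.** Suppose that only placements inside the current territory count towards $q$, while capture must still occur after finitely many moves. If Definition 7 counts in the same way, the proofs of Lemma 8 and Theorem 9 remain valid word for word. So free placements outside the territory do not help the cops, as observed at the end of [1].

**Remark 16.** The list of equivalences in [1, Section 5] also contains (1)–(3) for the graph $G^\circ$ obtained by adding all loops. These are covered, since loops affect neither Definition 1 nor Definition 5.

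Its one remaining item is that $G^\circ$ has an *exact pre-tree decomposition* with the same bounds. This is a re-encoding of (1). Such an object amounts to a rooted tree with the edges of $G^\circ$ placed at distinct leaves, so that the edges of each component are precisely those below some child of the root. An isolated vertex of $G$ lies in no bag. Any other vertex lies in the bags of the smallest subtree containing the leaves of its edges. Width and depth then agree with Definition 1.

Given this object, adding a singleton bag below the root for each isolated vertex yields (1). Conversely, take the tree of Lemma 4 and, for each edge $uv$ of $G^\circ$ with $\rho(u)\le\rho(v)$, attach a leaf for $uv$ to $t_u$. Each resulting bag is contained in the old bag of its node or, for a new leaf, of its parent. So neither width nor depth increases.

## 6 A consequence for counting homomorphisms

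In this section graphs have no loops. Write $\hom(F,G)$ for the number of homomorphisms from $F$ to $G$. A class $\mathcal F$ is *homomorphism distinguishing closed* if for every $F\notin\mathcal F$ there are graphs $G,H$ with $\hom(F,G)\ne\hom(F,H)$ and $\hom(F',G)=\hom(F',H)$ for all $F'\in\mathcal F$.

By [7], in the form recorded in [1, Section 6], the class of graphs $G$ on which the cop player wins $\mathrm{CR}^k_q(G)$ has this property for all $k,q\ge1$. That result does not use monotonicity. Theorem 14 identifies the class, so we recover the application in [1].

**Corollary 17.** *For all $k,q\ge1$, the class $\mathcal T^k_q$ is homomorphism distinguishing closed.*

For $k=0$ or $q=0$ the class contains only the empty graph, and the statement is trivial.

## 7 Conclusion

Monotonicity of the game with bounded placements follows from one exchange step, which enlarges a wide piece and moves ranks along Menger paths. Adler and Fluck asked for a proof that argues with strategies and avoids pre-decompositions. The proof above does so, in the sense that an $i$-partial ranking describes the first $q-i$ rounds of a monotone strategy, after which the robber is confined to an $i$-trapped set. We have not addressed their question whether bounded depth treewidth has a dual object resembling brambles.
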